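\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide,enumerate}

\makeatletter
\@addtoreset{equation}{section}\makeatother

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Generators of small breadth]{An Almost Linear Bound for the Class of a $p$-Group Generated by Elements of Small Breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper determines, up to a power of the logarithm, how large the nilpotency class of a finite $p$-group can be when the group is generated by elements of given breadth. An element $x$ of a finite $p$-group has breadth $b(x)$ if it has exactly $p^{b(x)}$ conjugates. All logarithms are to the base $2$. Our main result is:

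\begin{theorem}\label{main}
There is an absolute constant $C$ such that every finite $p$-group generated by elements of breadth at most $b$, where $b\geq 1$, has nilpotency class at most $Cb\log^4(2b)$.
\end{theorem}

If \emph{all} elements have breadth at most $b$, then the class is at most $\frac{p}{p-1}b+1$, by the class--breadth inequality of Leedham-Green, Neumann and Wiegold \cite{LNW}. That inequality is proved by averaging over the whole group, which gives no information about a prescribed set of generators. Vaughan-Lee and Wiegold \cite{VW} showed that a bound on the breadth of the generators still bounds the class, by $b^2+1$. Mann \cite{M} improved this to $b^2-b+1$ for $b>1$. As far as we know, no subquadratic bound has been obtained before.

Theorem \ref{main} complements a conjecture of Wiegold proved by Skutin \cite{S}: if $|G'|>p^{n(n-1)/2}$, then the elements of breadth at least $n$ generate $G$. A large derived subgroup does not prevent the elements of small breadth from generating $G$ as well, as direct powers show. A large class does. By Theorem \ref{main}, \emph{every} generating set of a $p$-group of class $c\geq 2$ contains an element whose breadth is at least a constant multiple of $c/\log^4c$.

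We obtain Theorem \ref{main} from a more general result on Lie algebras. The breadth of an element $x$ of a Lie algebra $\mathfrak g$ is $b(x)=\dim[\mathfrak g,x]$.

\begin{theorem}\label{lie}
Let $\mathfrak g$ be a nilpotent Lie algebra of class $c\geq 2$ over any field, generated by elements of breadth at most $b$. Then
$$c<4\cdot 10^5\,b\,\lceil\log c\rceil^4.$$
\end{theorem}

In the other direction, the class can be linear in $b$, with the same coefficient as in the class--breadth inequality:

\begin{theorem}\label{lower}
For every prime $p$ and every $m\geq 1$ there is a finite $p$-group of class at least $pm$ which is generated by three elements of breadth at most $(p-1)m+p+1$.
\end{theorem}

So for each prime $p$ the largest possible class is $b^{1+o(1)}$. We also deduce that the largest possible derived length is $(1+o(1))\log b$ (Theorem \ref{dl}). We have not been able to remove the logarithmic factor from Theorem \ref{main}, and we leave open whether a linear bound holds.

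\section{Proofs of Theorems \ref{main}, \ref{lie} and \ref{lower}}

Let $X$ be a finite set, whose elements we call \emph{letters}. A Lie algebra is \emph{$X$-graded} if it is graded by $\mathbb N^X$ and is generated by elements $y$ $(y\in X)$, where $y$ lies in the component of the corresponding unit vector. Some of these generators may be zero. The multidegree of a nonzero homogeneous element $v$, or of a word $v$ in the letters, is its \emph{weight} $\wt v$. For $B\subseteq X$ let $|v|_B$ be the sum of the coordinates of $\wt v$ that belong to $B$. Thus $|v|=|v|_X$ is the degree of an element or the length of a word.

All brackets are left-normed. For a word $a=a_1\dots a_g$ we write $[v,a]=[v,a_1,\dots,a_g]$, and we call $a$ \emph{admissible for $v$} if $[v,a]\neq 0$. The empty word is allowed. A \emph{commutator} is a nonzero element $[y_1,\dots,y_m]$ with $m\geq1$ and $y_i\in X$. We often use the identity
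\begin{equation}\label{jac}
[w,[u,v]]=[w,u,v]-[w,v,u].
\end{equation}

The proof of Theorem \ref{lie} needs six lemmas. The first two are standard: one is a passage to an associated graded algebra, and the other is the Hardy--Littlewood maximal inequality on $\mathbb Z$.

\begin{lemma}\label{graded}
Let $\mathfrak g$ be as in Theorem \ref{lie}. There are an $X$-graded Lie algebra $L$ and a nonzero homogeneous element $z\in L$ of degree $c$ such that:
\begin{enumerate}
\item every letter has breadth at most $b$, and $\dim L\leq c(b+1)$;
\item every nonzero homogeneous $v\in L$ has an admissible word $a$ with $\wt v+\wt a=\wt z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some left-normed product of $c$ of the generators is nonzero. Passing to a subalgebra, we may assume that the generating set $X$ has at most $c$ elements. Then $\dim\mathfrak g\leq c(b+1)$, because $\mathfrak g'=\sum_{y\in X}[\mathfrak g,y]$.

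Order $\mathbb N^X$ first by total degree and then lexicographically. Let $\mathfrak g^{\succeq\alpha}$ and $\mathfrak g^{\succ\alpha}$ be the spans of the products of generators of multidegree $\succeq\alpha$ and $\succ\alpha$. The algebra $L^*=\bigoplus_\alpha\mathfrak g^{\succeq\alpha}/\mathfrak g^{\succ\alpha}$ is $X$-graded, has the same dimension as $\mathfrak g$, and contains a nonzero homogeneous element $z$ of degree $c$. The leading terms of the elements of $C_{\mathfrak g}(y)$ span a subspace of dimension $\dim C_{\mathfrak g}(y)$ which centralizes the letter $y$ in $L^*$. So (1) holds in $L^*$ and in its graded quotients.

Let $L$ be the quotient of $L^*$ by a graded ideal that is maximal subject to not containing $z$. Every nonzero graded ideal of $L$ contains the image of $z$. The ideal generated by $v$ is spanned by the elements $[v,a]$, so (2) follows.
\end{proof}

Let $f\geq 0$ be a finitely supported function on $\mathbb Z$, and put $f(I)=\sum_{s\in I}f(s)$. An integer $t$ is \emph{heavy} for $f$ if it lies in a finite interval $I\subset\mathbb Z$ with $f(I)\geq |I|/20$.

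\begin{lemma}\label{heavy}
At most $40f(\mathbb Z)$ integers are heavy for $f$.
\end{lemma}

\begin{proof}
Only finitely many intervals satisfy $f(I)\geq|I|/20$. A minimal subfamily with the same union covers each point at most twice. The sum of the lengths of its members is therefore at most $20\cdot 2f(\mathbb Z)$.
\end{proof}

Until the end of the proof of Theorem \ref{lie} we fix $L$ and $z$ as in Lemma \ref{graded}, and a basis $\mathcal U$ of $L$ consisting of commutators. The \emph{mass} of a set $B\subseteq X$ is $\mu(B)=|z|_B$. By Lemma \ref{graded}(2), every nonzero homogeneous $v$ satisfies $|v|_B\leq\mu(B)$, and every word admissible for $v$ can be prolonged to an admissible word of length $c-|v|$.

For a letter $y$ let $\rho_y(s)$ be the dimension of the part of degree $s$ of $[L,y]$. Then $\rho_y(\mathbb Z)\leq b$. Put
$$D(t)=\{y\in X\mid t\text{ is heavy for }\rho_y\}.$$
Informally, $D(t)$ consists of the letters that act with large rank near degree $t$. Since $\mu(X)=c$, Lemma \ref{heavy} gives
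\begin{equation}\label{mass}
\sum_{t\in\mathbb Z}\mu(D(t))\leq 40bc.
\end{equation}

In the remaining lemmas $v$ is a nonzero homogeneous element with $|v|<c$. Put
$$R(v)=\{\,|v|+|u|\ \mid\ u\text{ is a commutator and }[v,u]\neq0\,\},$$
and let $S(v)$ be the set of integers that are heavy for the indicator function of $R(v)$. Clearly $R(v)\subseteq S(v)$ and $|R(v)|\leq b(v)$. Hence $|S(v)|\leq 40b(v)$.

We say that a commutator $u$ \emph{slides along the word $a=a_1\dots a_g$ at $v$} if the elements
$$e_i=[v,a_1,\dots,a_i,u,a_{i+1},\dots,a_g]\qquad(0\leq i\leq g)$$
are all equal and nonzero. In this case $[v,u]\neq0$ and $a$ is admissible for $v$, as one sees from $e_0$ and $e_g$.

\begin{lemma}\label{slide}
Let $u$ be a commutator and let $a$ be a word such that some $e_i$ is nonzero. Then either $u$ slides along $a$ at $v$, or some commutator $u'$ slides along some word $a'$ at $v$, where
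$$\wt u'+\wt a'=\wt u+\wt a,\qquad |u'|>|u|,\qquad \wt u'\geq\wt u\ \text{ in every coordinate}.$$
\end{lemma}

\begin{proof}
We use induction on $|a|$. If $u$ does not slide, then $e_{i-1}\neq e_i$ for some $i$. By \eqref{jac},
$$e_{i-1}-e_i=[v,a_1,\dots,a_{i-1},[u,a_i],a_{i+1},\dots,a_g].$$
Apply the induction hypothesis to $[u,a_i]$ and the word obtained from $a$ by deleting $a_i$.
\end{proof}

The next lemma is the key one. It shows that a commutator can slide only along words made mostly of letters of large local rank.

\begin{lemma}\label{local}
Let a commutator $u$ slide along a word $a$ of length $g$ at $v$. Put $t=|v|+|u|+g$, and let $s$ be an integer with $0\leq s-|v|\leq 2g$. Suppose that $t\notin S(v)$ and that all letters of $D(s)\cup D(t)$ commute with $v$. Then fewer than $g/5$ letters of $a$, counted with multiplicity, lie outside $D(s)\cup D(t)$.
\end{lemma}

\begin{proof}
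Put $Y=X\setminus(D(s)\cup D(t))$. Since $[v,u]\neq0$, some letter of $u$ lies in $Y$. So we can write $u=[u_0,\tau]$, where the commutator $u_0$ ends with a letter $y\in Y$ and the word $\tau$ has no letters in $Y$.

The letters of $\tau$ commute with $v$. By \eqref{jac} we have $[v,[u_0,\sigma]]=[v,u_0,\sigma]$ for every initial segment $\sigma$ of $\tau$. This element is nonzero for $\sigma=\tau$, and hence for every $\sigma$. Thus $R(v)$ contains all the integers from $t-g-|\tau|$ to $t-g$. If $|\tau|\geq g$, then more than half of the interval $[t-2g,t]$ lies in $R(v)$, contrary to $t\notin S(v)$. Therefore $|\tau|<g$.

Applying \eqref{jac} repeatedly, we write $e_i$ as a signed sum of elements
$$[v,a_1,\dots,a_i,\tau',u_0,\tau'',a_{i+1},\dots,a_g],$$
where $\tau'$ and $\tau''$ are words with $\wt\tau'+\wt\tau''=\wt\tau$. Either $u_0=y$, or $u_0=[u_1,y]$ for a commutator $u_1$. Since $e_i\neq0$, for some such $\tau'$ one of the elements
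$$[v,a_1,\dots,a_i,\tau',y],\qquad [v,a_1,\dots,a_i,\tau',u_1,y]$$
is nonzero (the first one, if $u_0=y$). Choose such an element and call it $w_i$. It is homogeneous and lies in $[L,y]$. There are two possibilities.
\begin{enumerate}
\item If $w_i$ is of the first kind, then $|w_i|$ lies in the interval $J_1=[\,|v|,|v|+2g\,]$, and $|w_i|_Y=|v|_Y+1+|a_1\dots a_i|_Y$.
\item If $w_i$ is of the second kind, then $|w_i|$ lies in the interval $J_2=[t-2g,t]$, and $|w_i|_Y=|v|_Y+|u|_Y+|a_1\dots a_i|_Y$.
\end{enumerate}

Choose $|a|_Y+1$ indices $i$ for which the numbers $|a_1\dots a_i|_Y$ are distinct. Among the corresponding elements $w_i$, those of the same kind have distinct weights and so are linearly independent. Now $s\in J_1$, $t\in J_2$, and neither $s$ nor $t$ is heavy for $\rho_y$. Hence
$$|a|_Y+1\leq\rho_y(J_1)+\rho_y(J_2)<\frac{2(2g+1)}{20},$$
which gives $|a|_Y<g/5$.
\end{proof}

The last two lemmas produce sliding along words that mostly avoid a given set of small mass. For $B\subseteq X$ define
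\begin{align*}
F^+(s)&=\max\{\,|u|_B\ \mid\ u\text{ is a commutator},\ [v,u]\neq0,\ |v|+|u|\leq s\,\}&&(|v|<s\leq c),\\
F^-(s)&=\min\{\,|a|_B\ \mid\ a\text{ is admissible for }v,\ |v|+|a|=s\,\}&&(|v|\leq s\leq c).
\end{align*}
These sets are nonempty by Lemma \ref{graded}(2). Both functions are nondecreasing and take values between $0$ and $\mu(B)$. Let $P(v,B)$ be the set of integers that are heavy for $s\mapsto F^+(s+1)-F^+(s)$, and let $Q(v,B)$ be the set of integers that are heavy for $s\mapsto F^-(s)-F^-(s-1)$. Here each difference is taken to be zero where it is not defined. By Lemma \ref{heavy},
$$|P(v,B)|\leq40\mu(B),\qquad |Q(v,B)|\leq 40\mu(B).$$

We call $v$ \emph{$B$-poor} if $|a|_B\leq|a|/20$ for every word $a$ admissible for $v$. A $B$-poor element commutes with all letters of $B$, and it is $B'$-poor for every $B'\subseteq B$.

\begin{lemma}\label{forward}
Let $v$ be $B$-poor, let $|v|<t\leq c$, and suppose that $t\notin P(v,B)$. Then there is $u\in\mathcal U$ such that $w=[v,u]$ is nonzero, $|w|\leq t$, and:
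\begin{enumerate}
\item if $a$ is admissible for $w$ and $|a|\leq t-|w|$, then $u$ slides along $a$ at $v$;
\item $w$ is $B$-poor.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the commutators $u$ with $[v,u]\neq0$, $|v|+|u|\leq t$ and $|u|_B=F^+(t)$, choose one of the largest degree. Expanding it in the basis $\mathcal U$, we may replace it by an element of $\mathcal U$ of the same weight which does not commute with $v$.

If (1) fails for a word $a$, then Lemma \ref{slide} gives a commutator $u'$ with $[v,u']\neq0$, $|u'|_B\geq|u|_B$ and $|u|<|u'|\leq t-|v|$. This contradicts the choice of $u$.

To prove (2), let $a$ be any word admissible for $w$. By Lemma \ref{slide}, some commutator $u'$ with $|u'|\geq|u|$ slides along some word $a'$ at $v$, where $\wt u'+\wt a'=\wt u+\wt a$. Put $s=|v|+|u'|$. If $s\leq t$, then $|u'|_B\leq|u|_B$. If $s>t$, then, since $t\notin P(v,B)$,
$$|u'|_B-|u|_B\leq F^+(s)-F^+(t)<\frac{s-t}{20}\leq\frac{|u'|-|u|}{20}.$$
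The word $a'$ is admissible for $v$, so $|a'|_B\leq|a'|/20$. In both cases
$$|a|_B=|u'|_B-|u|_B+|a'|_B\leq\frac{|u'|-|u|+|a'|}{20}=\frac{|a|}{20}.$$
Thus $w$ is $B$-poor.
\end{proof}

\begin{lemma}\label{backward}
Let $E\subseteq X$, let $|v|<t\leq c$, and suppose that $t\notin R(v)\cup Q(v,E)$. Then some commutator $u$ slides along some nonempty word $a$ at $v$, where $|v|+|u|+|a|=t$ and $|a|_E<|a|/20$.
\end{lemma}

\begin{proof}
Form the function $F^-$ for the set $E$, and take a word at which the minimum $F^-(t)$ is attained. Apply Lemma \ref{slide} to its first letter and the rest of the word. We get a commutator $u$ which slides along a word $a$ at $v$, with $|v|+|u|+|a|=t$ and $|u|_E+|a|_E=F^-(t)$. The word $a$ is nonempty because $t\notin R(v)$.

By \eqref{jac}, the nonzero element $[v,u]$ is a signed sum of elements $[v,a']$, where $a'$ runs over some words of weight $\wt u$. Hence $|u|_E\geq F^-(t-|a|)$. Since $t\notin Q(v,E)$, we obtain $|a|_E\leq F^-(t)-F^-(t-|a|)<|a|/20$.
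\end{proof}

\subsection{Proof of Theorem \ref{lie}}

Put $\lambda=\lceil\log c\rceil$ and suppose that $c\geq4\cdot10^5\,b\lambda^4$. Since $c\geq 2$, we have $b\geq1$. Hence $\lambda\geq19$, and $n=\dim L\leq c^2\leq4^\lambda$. Put
$$\ell=\left\lfloor\frac{c}{\lambda+1}\right\rfloor,\qquad k=3\lambda^2,\qquad M=160\,bk\lambda=480\,b\lambda^3.$$
Then $\ell\geq c/(2\lambda)\geq400M$.

We shall construct a commutator and a word which contradict Lemma \ref{local}. The elements we use have to be $D(t)$-poor for the degrees $t$ that occur later in the construction. For this reason we first fix a short list of candidates for these degrees.

\medskip
\noindent\emph{Step 1. The choice of degrees.}
For each nonzero homogeneous $v$ fix a set $\mathcal W(v)$ of at most $n$ words, including the empty word, such that the elements $[v,e]$ with $e\in\mathcal W(v)$ form a basis of the ideal generated by $v$. Every word admissible for $v$ has the same weight as some word of $\mathcal W(v)$. Let $\mathcal V$ be the set of all elements $[v,e]$, where
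$$v=[u_0,u_1,\dots,u_j]\neq 0,\qquad 0\leq j<\lambda,\qquad u_0,\dots,u_j\in\mathcal U,\qquad e\in\mathcal W(v).$$
Then $|\mathcal V|\leq\lambda n^{\lambda+1}$. By \eqref{jac}, $\ad[x,x']$ is the commutator of $\ad x$ and $\ad x'$, so $b([x,x'])\leq2b(x')$ for all $x,x'\in L$. Hence every commutator has breadth at most $2b$, and every element of $\mathcal V$ has breadth at most $4b$.

Let $\mathcal E$ consist of the empty set and of those sets $D(s)\cup D(s')$, with $1\leq s,s'\leq c$, whose mass is at most $M$. Then
\begin{equation}\label{count}
|\mathcal V|\,|\mathcal E|\leq\lambda\,4^{\lambda(\lambda+1)}\cdot2\cdot4^\lambda<2^k.
\end{equation}

For $1\leq j\leq\lambda$ let $I_j$ be the set of integers $t$ with $j\ell<t\leq(j+1)\ell$, and let $\mu_j$ be the mean value of $\mu(D(t))$ on $I_j$. By \eqref{mass} we have $\sum_j\mu_j\leq40bc/\ell\leq80b\lambda$. The set
$$I_j'=\{t\in I_j\mid\mu(D(t))\leq2\mu_j\}$$
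has at least $\ell/2$ elements. We shall choose sets $T_j\subseteq I_j'$ with $|T_j|\leq k$, and put
$$B_j=\bigcup_{i>j}\ \bigcup_{t\in T_i}D(t)\qquad(0\leq j\leq\lambda).$$
Whatever the choice, $\mu(B_j)\leq2k\sum_i\mu_i\leq M$. We claim that the sets $T_j$ can be chosen so that
\begin{equation}\label{net}
T_j\not\subseteq S(v)\cup P(v,B_j)\cup Q(v,E)\quad\text{for all }E\in\mathcal E\text{ and all }v\in\mathcal V\text{ with }|v|\leq j\ell .
\end{equation}

Choose them in the order $T_\lambda,T_{\lambda-1},\dots,T_1$, so that $B_j$ is already known when $T_j$ is chosen. Each union in \eqref{net} has at most $160b+80M\leq100M\leq\ell/4$ elements, so it contains at most half of $I_j'$. The probability that $k$ independent uniformly random points of $I_j'$ all lie in a given union is thus at most $2^{-k}$. By \eqref{count}, some choice of these points satisfies \eqref{net}.

\medskip
\noindent\emph{Step 2. A chain of poor elements.}
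Let $v_0\in\mathcal U$ maximize $|v_0|_{B_0}-|v_0|/20$. Every weight of $L$ occurs in $\mathcal U$, so maximality shows that $v_0$ is $B_0$-poor. Comparing $v_0$ with an element of degree one, we get $|v_0|\leq20M+1\leq\ell$.

Let $1\leq j<\lambda$, and suppose that $v_{j-1}=[v_0,u_1,\dots,u_{j-1}]$ has been constructed, is $B_{j-1}$-poor, and has degree at most $j\ell$. By \eqref{net} there is
$$t_j\in T_j\setminus\bigl(S(v_{j-1})\cup P(v_{j-1},B_j)\bigr).$$
Apply Lemma \ref{forward} to $v_{j-1}$, $B_j$ and $t_j$. It gives $u_j\in\mathcal U$ and a $B_j$-poor element $v_j=[v_{j-1},u_j]$ with $|v_j|\leq t_j\leq(j+1)\ell$.

Put $g_j=t_j-|v_j|$. Since $|v_j|\in R(v_{j-1})$ and $t_j\notin S(v_{j-1})$, we have $g_j\geq20$. By Lemma \ref{forward}(1), the following holds.
\begin{itemize}
\item[$(*)$] If $a$ is admissible for $v_j$ and $|a|\leq g_j$, then $u_j$ slides along $a$ at $v_{j-1}$. In particular $a$ is admissible for $v_{j-1}$, and so $|a|_{B_{j-1}}\leq|a|/20$.
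\end{itemize}
Taking words of length one, we see that $v_j$ commutes with all letters of $B_{j-1}$.

If $g_j<g_{j-1}/2$ for all $j$ with $2\leq j<\lambda$, then $g_{\lambda-1}<c/2^{\lambda-2}\leq4$, which is false. So we can fix $j$ with $2\leq j<\lambda$ and $g_{j-1}\leq2g_j$. Put
$$g=g_j,\qquad E=D(t_{j-1})\cup D(t_j),\qquad Z=E\setminus B_{j-1}.$$
Note that $E\subseteq B_{j-2}$. In particular $\mu(E)\leq M$, so $E\in\mathcal E$.

\medskip
\noindent\emph{Step 3. An element whose short admissible words lie mostly in $Z$.}
Let $a$ be a word of length $g$ admissible for $v_j$. By $(*)$, the commutator $u_j$ slides along $a$ at $v_{j-1}$. Lemma \ref{local} applies with $s=t_{j-1}$ and $t=t_j$. Indeed, $t_{j-1}-|v_{j-1}|=g_{j-1}\leq2g$, we have $t_j\notin S(v_{j-1})$, and $v_{j-1}$ commutes with all letters of $B_{j-2}\supseteq E$. So fewer than $g/5$ letters of $a$ lie outside $E$. By $(*)$, at most $g/20$ letters of $a$ lie in $B_{j-1}$. Hence fewer than $g/4$ letters of $a$ lie outside $Z$. The same bound $g/4$ holds for shorter admissible words, since they can be prolonged to length $g$.

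Consider the words of length at most $g$ which are admissible for $v_j$ and have at least half of their letters outside $Z$. The empty word is one of them. Let $e$ be a longest such word. Replacing $e$ by a word of the same weight, we may assume that $e\in\mathcal W(v_j)$. By the previous paragraph, $|e|<g/2$. Put $w=[v_j,e]$. Then $w\in\mathcal V$ and $0\leq t_j-|w|\leq g$.

If $a$ is admissible for $w$ and $1\leq|a|\leq g/2$, then $ea$ is admissible for $v_j$ and $|e|<|ea|\leq g$. So the choice of $e$ gives
\begin{equation}\label{rich}
|a|_Z>|a|/2\quad\text{whenever $a$ is admissible for $w$ and }1\leq|a|\leq g/2.
\end{equation}
In particular $w$ commutes with every letter outside $Z$, and hence with all letters of $B_{j-1}$.

\medskip
\noindent\emph{Step 4. The contradiction.}
We have $|w|\leq t_j\leq(j+1)\ell$. By \eqref{net} there is $t\in T_{j+1}$ outside $S(w)\cup Q(w,E)$. By Lemma \ref{backward}, some commutator $u$ slides along some word $a$ of length $h\geq1$ at $w$, where $|w|+|u|+h=t$ and
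$$|a|_{D(t_j)}\leq|a|_E<h/20.$$
The word $a$ is admissible for $w$, and $Z\subseteq E$. So \eqref{rich} forces $h>g/2>|e|$.

The word $ea$ is admissible for the $B_j$-poor element $v_j$, and $D(t)\subseteq B_j$. Therefore
$$|a|_{D(t)}\leq|ea|_{B_j}\leq(|e|+h)/20<h/10.$$

Finally, Lemma \ref{local} applies to $w$, $u$ and $a$, with $s=t_j$. Indeed, $0\leq t_j-|w|\leq g<2h$, we have $t\notin S(w)$, and $w$ commutes with all letters of $B_{j-1}\supseteq D(t_j)\cup D(t)$. So fewer than $h/5$ letters of $a$ lie outside $D(t_j)\cup D(t)$. Counting all the letters of $a$, we get
$$h<\frac h{20}+\frac h{10}+\frac h5,$$
which is impossible. $\Box$

\subsection{Proof of Theorem \ref{main}}

Let $G$ be a finite $p$-group of class $c\geq2$ generated by elements of breadth at most $b$. Let $\Lambda=\bigoplus_i\gamma_i/\gamma_{i+1}$ be the Lie ring associated with the lower central series of $G$. It has order $|G|$ and is generated by the images $\bar x\in\gamma_1/\gamma_2$ of the generators $x$ of $G$. The additive subgroup
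$$\bigoplus_i\,(C_G(x)\cap\gamma_i)\gamma_{i+1}/\gamma_{i+1}$$
has order $|C_G(x)|$ and centralizes $\bar x$. Hence $|[\Lambda,\bar x]|\leq p^b$.

Thus $\Lambda/p\Lambda$ is a Lie algebra over $\mathbb F_p$ generated by elements of breadth at most $b$. Its class is $c$, because $\gamma_c$ is a nontrivial finite abelian $p$-group. Theorem \ref{lie} gives $c<4\cdot10^5\,b\lceil\log c\rceil^4$. Since $\lceil\log c\rceil^4=O(\sqrt c)$, this implies $c=O(b^2)$, and so $\lceil\log c\rceil=O(\log(2b))$. Substituting this back gives $c=O(b\log^4(2b))$, with an absolute constant. $\Box$

\subsection{Proof of Theorem \ref{lower}}

We use finite quotients of a well-known uniserial space group. Let $\zeta$ be a primitive $p$-th root of unity and put $\pi=\zeta-1$. Let $\sigma$ be the permutation matrix of a $p$-cycle and let $\delta=\mathrm{diag}(\zeta,1,\dots,1)$. These matrices generate a group $H\cong C_p\wr C_p$ of order $p^{p+1}$, which acts on $A=(\mathbb Z[\zeta]/\pi^m)^p$. Let $\varepsilon=(1,0,\dots,0)\in A$. The $p$-group $G=A\rtimes H$ is generated by $\varepsilon$, $\sigma$ and $\delta$.

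The centralizers in $A$ of these three elements have index at most $1$, $p^{(p-1)m}$ and $p^m$ respectively. So each of them has breadth at most $(p-1)m+p+1$ in $G$.

The first coordinate of $\varepsilon(\sigma-1)^{p-1}$ is $\pm1$, so $\varepsilon(\sigma-1)^{p-1}(\delta-1)=\pm\pi\varepsilon$. Therefore
$$\varepsilon\bigl((\sigma-1)^{p-1}(\delta-1)\bigr)^{m-1}(\sigma-1)^{p-1}$$
has first coordinate $\pm\pi^{m-1}\neq0$. This element is a left-normed group commutator of length $pm$, so $G$ has class at least $pm$. $\Box$

\begin{rem}
Breadth does not increase on passing to a subgroup. So Theorem \ref{main} also says that in an arbitrary finite $p$-group the elements of breadth at most $b$ generate a subgroup of class at most $Cb\log^4(2b)$.
\end{rem}

For the derived length, Theorem \ref{main} gives the correct leading term.

\begin{theorem}\label{dl}
Let $d_p(b)$ be the largest derived length of a finite $p$-group generated by elements of breadth at most $b$, where $b\geq 1$. There is an absolute constant $C'$ such that
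$$\log(b+2)\leq d_p(b)\leq\log b+4\log\log(2b)+C'.$$
\end{theorem}

\begin{proof}
A nilpotent group of class $c$ has derived length at most $\log c+1$, so the upper bound follows from Theorem \ref{main}. The unitriangular group $UT_{b+2}(\mathbb F_p)$ has derived length $\lceil\log(b+2)\rceil$. It is generated by the transvections $1+E_{i,i+1}$, each of which has $p^b$ conjugates. This gives the lower bound.
\end{proof}

\end{document}
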